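# Dwyer–Kan model structures on equivariant colored operads: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonventre and Pereira constructed a Dwyer–Kan model structure on $G$-equivariant colored operads, for finite $G$ and under eight hypotheses on the base category. We give a necessary and sufficient condition for its existence, valid for every discrete group and every right proper or combinatorial base. Two of their hypotheses can be deleted, three can be replaced by a necessary condition, and right properness is unnecessary for combinatorial bases. We also describe the fibrations. For simplicial sets (Kan or Joyal), $\Theta_n$-spaces and symmetric spectra, we determine exactly which families of subgroups give a model structure.

## 1. Introduction

### 1.1. Setting

Throughout, $\mathcal V$ is a cofibrantly generated closed symmetric monoidal model category, in Hovey's sense, whose generating cofibrations $I$ and generating trivial cofibrations $J$ have small domains. The unit $\mathbb 1$ need not be cofibrant. Put $\pi_0X=\mathrm{Ho}\,\mathcal V(\mathbb 1,X)$. Applying $\pi_0$ to the hom objects of a $\mathcal V$-category gives an ordinary category.

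Let $G$ be any discrete group, and let $\mathsf{Op}^G$ be the category of $G$-objects in colored symmetric $\mathcal V$-operads. An object $O$ has a $G$-set of colors $\mathfrak C_O$. The fiber over a $G$-set $\mathfrak C$ is written $\mathsf{Op}^G_{\mathfrak C}$.

A subgroup $\Lambda\le G\times\Sigma_n$ *fixes* a profile $c=(c_1,\dots,c_n;c_0)$ if $c_{\sigma i}=gc_i$ for all $(g,\sigma)\in\Lambda$ and all $i$, where $\sigma0=0$. It then acts on $O(c)$. For $H\le G$, let $U_HO$ be the $\mathcal V$-category with objects $\mathfrak C_O^H$ and hom objects $O(a;b)^H$. The functor $U_H$ has left adjoint $G/H\cdot(-)$.

A *family* $\mathcal F$ consists of sets $\mathcal F_n$ of subgroups of $G\times\Sigma_n$, for $n\ge0$, closed under conjugation and passage to subgroups. We exclude the degenerate case $\mathcal F_1=\emptyset$. Let $\pi$ denote projection to $G$. The family *has enough units* if $\pi\Lambda\in\mathcal F_1$ for all $\Lambda\in\mathcal F$. It is *norm-free* if every $\Lambda\in\mathcal F$ lies in $G\times\{1\}$.

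A map $f:O\to P$ is:

* a *local weak equivalence*, or a *local (trivial) fibration*, if $O(c)^\Lambda\to P(fc)^\Lambda$ is such a map whenever $\Lambda\in\mathcal F$ fixes $c$;
* a *DK-equivalence* if it is a local weak equivalence and $\pi_0U_Hf$ is essentially surjective (hence an equivalence) for all $H\in\mathcal F_1$;
* a *surjective equivalence* if it is a local trivial fibration that is surjective on $H$-fixed colors for all $H\in\mathcal F_1$;
* an *isofibration* if it is a local fibration and $\pi_0U_Hf$ is an isofibration for all $H\in\mathcal F_1$.

The *DK model structure*, if it exists, has the DK-equivalences as weak equivalences and the surjective equivalences as trivial fibrations. As in [BP], its fibrations are required to be local fibrations.

We call $\mathcal F$ *admissible* if every fiber $\mathsf{Op}^G_{\mathfrak C}$ has a model structure whose weak equivalences and fibrations are the local ones.

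### 1.2. Previous results

To my knowledge, the best equivariant result is the following.

**Theorem A of [BP].** *Let $G$ be finite and let $\mathcal F$ have enough units. The DK model structure exists and is cofibrantly generated if:*

* *(i) $\mathcal V$ is cofibrantly generated, with small domains;*
* *(ii) genuine model structures exist on $\mathcal V^K$ for all finite groups $K$;*
* *(iii) $\mathcal V$ is a closed symmetric monoidal model category with cofibrant unit;*
* *(iv) the global monoid axiom holds;*
* *(v) $\mathcal V$ has cofibrant symmetric pushout powers;*
* *(vi) $\mathcal V$ is right proper;*
* *(vii) fixed points send genuine trivial cofibrations to trivial cofibrations;*
* *(viii) $\mathcal V$ has a generating set of intervals.*

For finite $G$, conditions (i)–(v) make every family admissible [BP0, Theorem I]. The examples listed in [BP] are (pointed) simplicial sets and spaces, sets, and categories. Symmetric spectra are excluded, although [BP0, §1.2] expects a close analogue for them.

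More is known when no fixed points are involved; see [Be, CM, BM, C1, Y]. Muro [M] constructed the DK model structure on $\mathcal V$-categories for every combinatorial $\mathcal V$ satisfying the monoid axiom. Caviglia [C2] extended this approach to colored PROPs, including PROPs in symmetric spectra. I therefore claim no novelty for existence when $\mathcal V$ is combinatorial and $G$ and all groups in $\mathcal F$ are trivial.

Even for categories, the fibrant objects were known only under extra hypotheses [BM, Sta]. The introduction of [M] leaves open whether they are always the locally fibrant categories. Strong [Str] suggests that, for Berger–Moerdijk bases, the fibrations between fibrant objects should be the isofibrations, and proves special cases.

### 1.3. New results

**Theorem 1.** *Let $\mathcal V$ be right proper or combinatorial. The DK model structure on $\mathsf{Op}^G$ exists if and only if $\mathcal F$ is admissible and the DK-equivalences satisfy two-out-of-three. In that case:*

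* *(a) A map with locally fibrant target is a fibration if and only if it is an isofibration. In particular, the fibrant objects are the locally fibrant ones.*
* *(b) If $\mathcal V$ is right proper, the fibrations are exactly the isofibrations, and $\mathsf{Op}^G$ is right proper.*
* *(c) If $\mathcal V$ is combinatorial, so is $\mathsf{Op}^G$.*

**Theorem 2.** *Let $\mathcal F$ be admissible with enough units. If $\mathbb 1$ is cofibrant or $\mathcal F$ is norm-free, then the DK-equivalences satisfy two-out-of-three.*

**Corollary 3.** *Let $\mathcal V$ be right proper or combinatorial, with cofibrant unit. For any discrete $G$ and any $\mathcal F$ with enough units, the DK model structure exists if and only if the fixed-color model structures exist.*

*In particular, the model structure of Theorem A exists without (vii) and (viii). For combinatorial $\mathcal V$, it also exists without (vi).*

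In [BP0], hypothesis (v) is identified as the main obstacle to further examples. The following condition can replace (ii), (iv) and (v).

**Theorem 4.** *The family $\mathcal F$ is admissible if every $\Lambda\in\mathcal F$ satisfies:*

> **(E)** *The functor $(-)^\Lambda$ sends to weak equivalences all transfinite composites of pushouts, in $\mathcal V^\Lambda$, of maps $X\otimes_{\Sigma_m}j^{\square m}$, where $m\ge1$, $j\in J$ and $X\in\mathcal V^{\Lambda\times\Sigma_m}$.*

The next theorem gives new examples. It also shows that neither the enough units condition nor the cofibrant unit can be deleted from Corollary 3.

**Theorem 5.** *Let $G$ be any discrete group.*

* *(a) Let $\mathcal V$ be the presheaves on an elegant Reedy category, with a cofibrantly generated cartesian model structure. Suppose that the cofibrations are the monomorphisms and that $\emptyset\to *$ is not a weak equivalence. Then the DK model structure exists if and only if $\mathcal F$ has enough units.*
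* *(b) Let $\mathcal V$ be symmetric spectra of simplicial sets, with the positive projective or positive flat stable model structure. Then every family is admissible. The DK model structure exists if and only if $\mathcal F$ has enough units and is norm-free.*

Part (a) covers the Kan model structure, the Joyal model structure (which is not right proper), and Rezk's $\Theta_n$-spaces. Part (b) extends the fixed-color theorem of [GV] to all families. It also shows that the literal spectral analogue of Theorem A is false for the graph subgroups of any nontrivial finite group.

The proof also settles the questions of Muro and Strong.

**Corollary 6.** *If $\mathcal V$ is right proper or combinatorial and satisfies the monoid axiom, then the DK model structure on $\mathcal V$-categories exists and satisfies (a)–(c) of Theorem 1.*

I do not know whether Theorem 1 holds for bases that are neither right proper nor combinatorial. For non-combinatorial bases, cofibrant generation is claimed only as in Remark 5.4.

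## 2. Preliminaries

In §§2–4 we assume that $\mathcal F$ is admissible. LLP and RLP stand for the left and right lifting properties.

### 2.1. Fibers

A *cofibration* is a map with the LLP against surjective equivalences. A *trivial cofibration* is a cofibration that is a DK-equivalence. DK-equivalences are closed under composition and retracts. Surjective equivalences are both DK-equivalences and isofibrations. The color functor preserves limits and colimits.

For a $G$-map $\varphi$ of colors, the restriction functor $\varphi^*$ between fibers preserves fibrations and weak equivalences, and it has a left adjoint $\varphi_!$. A map $O\to P$ over $\varphi$ is the same as a map $O\to\varphi^*P$ in the fiber. This gives three facts.

**(F1)** A map in a fiber is a trivial cofibration (respectively, a cofibration) there if and only if it has the LLP against all local fibrations (respectively, all local trivial fibrations) of $\mathsf{Op}^G$.

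**(F2)** Every map has a *local factorization*: a trivial cofibration in the fiber of its source, followed by a local fibration. In particular there are locally fibrant replacements $P\to P_f$.

**(F3)** Every map $O\to P$ factors as a cofibration followed by a surjective equivalence. To see this, let $\eta$ be the one-object category with endomorphisms $\mathbb 1$. Adjoin to $O$ a copy of $G/H\cdot\eta$ for each $H\in\mathcal F_1$ and each element of $\mathfrak C_P^H$, and then factor in the fiber.

We also use a standard principle (compare [BP, §3.6]).

**(L)** In a model category, consider the category of factorizations $A\to X\to Y$ of a fixed map. Let $B$ and $X$ be factorizations with $A\to B$ a cofibration and $X\to Y$ a fibration. If $B$ maps to a factorization weakly equivalent to $X$, then $B$ maps to $X$.

Indeed, the factorizations form a model category in which $B$ is cofibrant and $X$ is fibrant.

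### 2.2. Categories and presheaves

Let $\mathsf{Cat}_S$ be the category of $\mathcal V$-categories with object set $S$. For objects $x,y$ of a $\mathcal V$-category $\mathcal C$, possibly equal, let $\mathcal C[x,y]\in\mathsf{Cat}_{\{0,1\}}$ be its restriction along $0\mapsto x$, $1\mapsto y$. For small $\mathcal C$, let $\widehat{\mathcal C}$ be the $\mathcal V$-category of presheaves, with representables $h_x$.

**Lemma 2.1.** *The categories $\mathsf{Cat}_S$ and $\widehat{\mathcal C}$ have model structures with entrywise weak equivalences and fibrations.*

*Proof.* By Kan's transfer theorem [Hi, 11.3.2], it suffices to show that a map with the LLP against all entrywise fibrations is a weak equivalence.

Let $f$ be such a map in $\mathsf{Cat}_S$. The trivial group lies in $\mathcal F_1$, so by adjunction $G\cdot f$ has the LLP against local fibrations. By (F1) it is a local weak equivalence. Hence $f$ is a weak equivalence.

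For $N\in\widehat{\mathcal C}$, form $\mathcal C^N$ by adjoining to $\mathcal C$ an object $\infty$, with
$$\mathcal C^N(x,\infty)=N(x),\qquad \mathcal C^N(\infty,x)=\emptyset,\qquad \mathcal C^N(\infty,\infty)=\mathbb 1 .$$
A functor $\mathcal C^N\to\mathcal D$ consists of a functor $f:\mathcal C\to\mathcal D$, an object $d$, and a map $N\to\mathcal D(f-,d)$. So if $N\to N'$ has the LLP against fibrations, then so does $\mathcal C^N\to\mathcal C^{N'}$. Now apply the first case. ∎

The pushout-product axiom makes the enriched hom of $\widehat{\mathcal C}$ a Quillen bifunctor. In particular, $\widehat{\mathcal C}(N,-)$ preserves fibrations and trivial fibrations when $N$ is cofibrant. By the Yoneda lemma, it also does so when $N$ is representable.

Fix a cofibrant replacement $q:Q\to\mathbb 1$, and write $[-,-]$ for the internal hom of $\mathcal V$. Then:

**(P)** If $Q\otimes h_x\to N$ is a trivial cofibration, then $N$ is cofibrant, and $\widehat{\mathcal C}(N,Y)\to[Q,Y(x)]$ is a trivial fibration for every fibrant $Y$.

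### 2.3. Invertible arrows

A $\mathcal V$-category $\mathcal C$ is also enriched in $\mathrm{Ho}\,\mathcal V$. So an arrow $\alpha:x\to x'$ of $\pi_0\mathcal C$ induces maps $\alpha_*$ and $\alpha^*$ of hom objects in $\mathrm{Ho}\,\mathcal V$. Applying $\pi_0$ and the ordinary Yoneda lemma gives:

**(Y)** $\alpha$ is invertible $\iff$ all the maps $\alpha_*$ are invertible $\iff$ all the maps $\alpha^*$ are invertible.

Suppose that $\alpha$ is represented by $Q\to\mathcal C(x,x')$ and that $\mathcal C(x,z)$ is fibrant. The unit axiom gives $\mathcal C(x,z)\simeq[Q,\mathcal C(x,z)]$, and $\alpha^*$ is then represented by the adjoint of composition,
$$\alpha^\sharp:\mathcal C(x',z)\to[Q,\mathcal C(x,z)].$$

**Lemma 2.2.** *Let $\mathcal C$ be locally fibrant, and let $\alpha:Q\to\mathcal C(x,x')$ be invertible in $\pi_0\mathcal C$. Suppose its adjoint factors as*
$$Q\otimes h_x\longrightarrow N\xrightarrow{\,t\,}h_{x'},$$
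*with the first map a trivial cofibration and $N$ fibrant. Then $t$ is invertible in $\pi_0\widehat{\mathcal C}$ and is a weak equivalence.*

*Proof.* Let $\mathcal D\subset\widehat{\mathcal C}$ be the full subcategory on $N$ and the representables. All its objects are fibrant. For $Y\in\mathcal D$, the composite
$$\mathcal D(h_{x'},Y)\xrightarrow{t^*}\mathcal D(N,Y)\longrightarrow[Q,Y(x)]$$
is $\alpha^\sharp$, which is a weak equivalence. The second map is a weak equivalence by (P). Hence so is $t^*$.

By (Y), $t$ is invertible in $\pi_0\mathcal D$. By (Y) again, each map $\mathcal D(h_z,N)\to\mathcal D(h_z,h_{x'})$ is a weak equivalence. This map is the component of $t$ at $z$. ∎

## 3. Proof of Theorem 2

Bonventre and Pereira use tensor powers of a cylinder here, which is why they need (v) and (vii). We use a path object of the operad instead.

Let $\Lambda\in\mathcal F_n$. Choose representatives $T$ for its orbits on $\{0,\dots,n\}$. Let $H_i$ be the projection to $G$ of the stabilizer of $i$. Since $\mathcal F$ has enough units, $H_i\in\mathcal F_1$. A $\Lambda$-fixed profile is the same as a choice of an $H_i$-fixed color for each $i\in T$.

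**Lemma 3.1.** *Assume the hypotheses of Theorem 2. Let $g:P\to R$ be a map, and let $b,c$ be $\Lambda$-fixed profiles of $P$ with $b_i\cong c_i$ in $\pi_0U_{H_i}P$ for all $i\in T$. Then $P(b)^\Lambda\to R(gb)^\Lambda$ is a weak equivalence if and only if $P(c)^\Lambda\to R(gc)^\Lambda$ is one.*

*Proof.* Suppose first that $\mathcal F$ is norm-free, so that $\Lambda=H_i=H$ for all $i$. The $H$-fixed colors and operations form an operad in $\mathcal V$, hence an operad in $\mathrm{Ho}\,\mathcal V$. Composing with the given isomorphisms identifies the two maps in $\mathrm{Ho}\,\mathcal V$.

Now suppose that $\mathbb 1$ is cofibrant. By (F1) and (F2), we may assume that $P$ and $R$ are locally fibrant. A *system* $\alpha$ consists of maps
$$\alpha_0:\mathbb 1\to P(c_0;b_0)^{H_0},\qquad \alpha_i:\mathbb 1\to P(b_i;c_i)^{H_i}\quad(i\in T\setminus\{0\}).$$
Extend it to all indices by $\alpha_{\lambda i}=\pi(\lambda)\alpha_i$ for $\lambda\in\Lambda$.

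The composition map $\alpha_0\circ(-)\circ(\alpha_1,\dots,\alpha_n):P(c)\to P(b)$ is $\Lambda$-equivariant, because operadic composition is equivariant and $\Sigma_n$ acts trivially on $\mathbb 1^{\otimes n}$. It induces
$$\alpha^\dagger:P(c)^\Lambda\to P(b)^\Lambda .$$
This construction is natural in $P$, and it respects identities and composition of systems.

We claim that if $\alpha_i$ and $\alpha'_i$ are homotopic for all $i\in T$, then $\alpha^\dagger=\alpha'^\dagger$ in $\mathrm{Ho}\,\mathcal V$. Choose a path object
$$P\xrightarrow{s}\widetilde P\xrightarrow{(d,d')}P\times P$$
in $\mathsf{Op}^G_{\mathfrak C_P}$. Its fixed points at any profile, under any group in $\mathcal F$ fixing that profile, form a path object in $\mathcal V$. Since $\mathbb 1$ is cofibrant, we can choose right homotopies from $\alpha_i$ to $\alpha_i'$ in these path objects. They form a system $\widetilde\alpha$ in $\widetilde P$ with $d\widetilde\alpha=\alpha$ and $d'\widetilde\alpha=\alpha'$. Naturality gives
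$$\alpha^\dagger=d\,\widetilde\alpha^\dagger s,\qquad \alpha'^\dagger=d'\,\widetilde\alpha^\dagger s .$$
The maps $d,d':\widetilde P(b)^\Lambda\to P(b)^\Lambda$ agree in $\mathrm{Ho}\,\mathcal V$, which proves the claim.

Represent the given isomorphisms and their inverses by systems $\alpha$ and $\beta$. By the claim, $\alpha^\dagger$ and $\beta^\dagger$ are mutually inverse in $\mathrm{Ho}\,\mathcal V$. Likewise $(g\alpha)^\dagger$ is a weak equivalence. The equation $g\,\alpha^\dagger=(g\alpha)^\dagger g$ finishes the proof. ∎

*Proof of Theorem 2.* Consider $O\xrightarrow fP\xrightarrow gR$. Two-out-of-three holds in $\mathcal V$ and for equivalences of categories. This settles everything except the following point: if $f$ and $gf$ are DK-equivalences, then $g$ must be shown to be a local weak equivalence.

Let $\Lambda$ fix a profile $c$ of $P$. For $i\in T$, choose $a_i\in\mathfrak C_O^{H_i}$ with $fa_i\cong c_i$ in $\pi_0U_{H_i}P$. These colors determine a $\Lambda$-fixed profile $a$. The map $P(fa)^\Lambda\to R(gfa)^\Lambda$ is a weak equivalence by two-out-of-three in $\mathcal V$. Now apply Lemma 3.1. ∎

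## 4. Adjoining an equivalent color

The following notions are essentially Muro's [M, §4]. An *interval* is an object $\mathbb J$ of $\mathsf{Cat}_{\{0,1\}}$ with $0\cong1$ in $\pi_0\mathbb J$. Regard a monoid $M$ as a category with the single object $0$. An *elementary extension* is a functor $\theta:M\to\mathbb J$ to an interval, with $\theta(0)=0$, such that:

* $M\sqcup\eta\to\mathbb J$ is a cofibration in $\mathsf{Cat}_{\{0,1\}}$;
* $M\to\mathbb J(0,0)$ is a weak equivalence.

### 4.1. A comma construction

Let $f:\mathcal A\to\mathcal B$ be a functor of small $\mathcal V$-categories. Put $k_z=\mathcal B(f-,z)\in\widehat{\mathcal A}$. Let $\mathcal X_f$ be the comma $\mathcal V$-category whose objects are pairs $(z,\nu:N\to k_z)$, abbreviated $(z,N)$, with
$$\mathcal X_f\big((z,N),(z',N')\big)=\widehat{\mathcal A}(N,N')\times_{\widehat{\mathcal A}(N,k_{z'})}\mathcal B(z,z').\tag{1}$$

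There is a projection $r:\mathcal X_f\to\mathcal B$. There is also a functor $\iota:\mathcal A\to\mathcal X_f$, given by $a\mapsto(fa,h_a\to k_{fa})$, with $r\iota=f$. By the Yoneda lemma,
$$\mathcal X_f(\iota a,(z,N))=N(a),\tag{2}$$
and on this hom object $r$ is given by $\nu$. In particular, $\iota$ is fully faithful. Only small full subcategories of $\mathcal X_f$ will be used.

The first application is a short proof of a form of the interval cofibrancy theorems of Berger–Moerdijk [BM, Theorem 1.15] and Muro [M, §7].

**Lemma 4.1.** *If $M\sqcup\eta\to\mathbb J$ is a cofibration in $\mathsf{Cat}_{\{0,1\}}$, then $M\to\mathbb J(0,0)$ is a cofibration of monoids.*

*Proof.* Factor the map of monoids as a cofibration $M\to M'$ followed by a trivial fibration $M'\to\mathbb J(0,0)$. Let $f:M'\to\mathbb J$ be the resulting functor. Then $N_0=h_0\to k_0$ is a trivial fibration in $\widehat{M'}$. Choose a trivial fibration $N_1\to k_1$ with $N_1$ cofibrant, and put
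$$\mathbb J'=\mathcal X_f[(0,N_0),(1,N_1)].$$

By (1), each map $\mathbb J'(i,j)\to\mathbb J(i,j)$ is a pullback of the trivial fibration $\widehat{M'}(N_i,N_j)\to\widehat{M'}(N_i,k_j)$. By (2), $\mathbb J'(0,0)=M'$. Thus $\mathbb J'\to\mathbb J$ is a trivial fibration under $M\sqcup\eta$, and it has a section under $M\sqcup\eta$. Restricting to the object $0$ exhibits $M\to\mathbb J(0,0)$ as a retract of $M\to M'$. ∎

The next lemma is known [C1, Proposition B.22; BP0, Appendix A]. We include a proof by the operadic version of the same construction.

**Lemma 4.2.** *Let $\mathcal A\subset\mathcal B$ be a full $\mathcal V$-subcategory, and let $f:\mathcal A\to O$ be a map of operads. Then $i:O\to P=O\sqcup_{\mathcal A}\mathcal B$ is an isomorphism on all objects of operations.*

*Proof.* Let $O^\otimes$ be the symmetric monoidal envelope of $O$, whose objects are finite lists of colors. Let $\mathcal M$ be its presheaf category with Day convolution, regarded as an operad. The Yoneda embedding is strong symmetric monoidal, and restriction is lax symmetric monoidal. So $z\mapsto k_z=P^\otimes(i-,z)$ is an operad map $P\to\mathcal M$.

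Form the comma operad $\mathcal X$. Its colors are pairs $(z,N\to k_z)$, and its objects of operations are
$$\mathcal M(N_1,\dots,N_n;N_0)\times_{\mathcal M(N_1,\dots,N_n;k_{z_0})}P(z_1,\dots,z_n;z_0).$$
As before, there are maps $\iota:O\to\mathcal X$ and $r:\mathcal X\to P$ with $r\iota=i$. The map $\iota$ is an isomorphism on operations, because
$$\mathcal M(h_{c_1},\dots,h_{c_n};k_z)=P(ic_1,\dots,ic_n;z).$$

Let $g:\mathcal B\to P$ be the canonical map. Let $N:\mathcal B\to\mathcal M$ be the left Kan extension of $hf:\mathcal A\to\mathcal M$. Since $\mathcal A$ is full, we may take $N|_{\mathcal A}=hf$. The transformation $hf\Rightarrow kif$ extends to $N\Rightarrow kg$. This defines a lift $\mathcal B\to\mathcal X$ of $g$ that agrees with $\iota f$ on $\mathcal A$.

The pushout property now gives $s:P\to\mathcal X$ with $rs=\mathrm{id}$ and $si=\iota$. At each profile $ic$, the map $s$ is both a split monomorphism and a split epimorphism. So it is an isomorphism, and therefore so is $O(c)\to P(ic)$. ∎

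**Lemma 4.3.** *Let $\theta_s:M_s\to\mathbb J_s$ be a set of elementary extensions, and let $H_s\in\mathcal F_1$. Every pushout $O\to P$ of $\coprod_sG/H_s\cdot\theta_s$ is a trivial cofibration.*

*Proof.* To lift $\theta_s$ against the image of a surjective equivalence under $U_{H_s}$, first lift the object $1$, and then lift in $\mathsf{Cat}_{\{0,1\}}$. So $O\to P$ is a cofibration.

As in [Be, BM], split the pushout into two using $M_s\to\mathbb J_s(0,0)\subset\mathbb J_s$. By Lemma 4.1, the first maps are trivial cofibrations of monoids. So the first pushout preserves colors and has the LLP against local fibrations. By (F1) it is a local weak equivalence. The second pushout is an isomorphism on operations by Lemma 4.2, since colimits of $G$-objects are computed on underlying objects.

Finally, suppose $K\in\mathcal F_1$ fixes a new color $(gH_s,1)$. Then the copy of $\mathbb J_s$ indexed by $gH_s$ maps to $U_KP$. Hence this color is isomorphic in $\pi_0U_KP$ to a $K$-fixed color of $O$. ∎

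### 4.2. Elementary extensions and isofibrations

**Lemma 4.4.** *Let $p:\mathcal E\to\mathcal P$ be a local fibration of $\mathcal V$-categories, with $\mathcal P$ locally fibrant. Let $e\in\mathcal E$, let $\alpha:pe\to y$ be an isomorphism in $\pi_0\mathcal P$, and put $M=\mathcal E(e,e)$. Then the induced functor $f:M\to\mathcal P$ factors through an elementary extension $M\to\mathbb J$ in such a way that some isomorphism $0\to1$ of $\pi_0\mathbb J$ maps to $\alpha$.*

*Proof.* Put $z_0=pe$, $z_1=y$ and $N_0=h_0$. The map $N_0\to k_{z_0}$ is a fibration in $\widehat M$. Represent $\alpha$ by a map $Q\to\mathcal P(pe,y)$, and factor its adjoint as a trivial cofibration followed by a fibration:
$$Q\otimes h_0\longrightarrow N_1\longrightarrow k_{z_1}.$$
Let $\mathcal I=\mathcal X_f[(z_0,N_0),(z_1,N_1)]$. By (2), $\mathcal I(0,0)=M$, both objects $\mathcal I(0,j)$ are fibrant, and we have a map $\beta:Q\to N_1(0)=\mathcal I(0,1)$ over $\alpha$.

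We show that $\beta$ is invertible in $\pi_0\mathcal I$. The composite
$$\mathcal P(y,z_j)\longrightarrow\widehat M(N_1,k_{z_j})\longrightarrow[Q,\mathcal P(pe,z_j)]$$
is $\alpha^\sharp$. By (Y) and (P), its first map is a weak equivalence between fibrant objects. The pullback of such a map along a fibration is a weak equivalence in any model category [Hi, 13.1.2]. So by (1), the first map in
$$\mathcal I(1,j)\longrightarrow\widehat M(N_1,N_j)\longrightarrow[Q,\mathcal I(0,j)]$$
is a weak equivalence. The second is one by (P). The composite is $\beta^\sharp$, so $\beta$ is invertible by (Y).

Now factor $M\sqcup\eta\to\mathcal I$ as a cofibration into $\mathbb J$ followed by a trivial fibration. Then $M\to\mathbb J$ has the required properties. ∎

**Lemma 4.5.** *An isofibration $p:E\to P$ with $P$ locally fibrant has the RLP against $G/H\cdot\theta$, for every $H\in\mathcal F_1$ and every elementary extension $\theta:M\to\mathbb J$.*

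*Proof.* Write $\mathcal E=U_HE$ and $\mathcal P=U_HP$. We are given $a:M\to\mathcal E$ and $b:\mathbb J\to\mathcal P$ with $pa=b\theta$. Put $e_0=a(0)$ and $y=b(1)$.

*Step 1: a lift into a larger operad.* Push out $G/H\cdot\theta$ along $a$, and take a local factorization of the resulting map to $P$. This gives
$$E\xrightarrow{u}E'\xrightarrow{p'}P,$$
where $p'$ is a local fibration and $u$ is a DK-equivalence by Lemma 4.3. The category $\mathcal E'=U_HE'$ is locally fibrant. There is a functor $c:\mathbb J\to\mathcal E'$ with $c\theta=ua$ and $p'c=b$.

Choose an isomorphism $\beta:0\to1$ in $\pi_0\mathbb J$. Since $p$ is an isofibration, $b\beta$ lifts to an isomorphism $\gamma:e_0\to e_1$ in $\pi_0\mathcal E$. Put $x=c(1)$ and $x'=ue_1$. The isomorphism $(u\gamma)(c\beta)^{-1}:x\to x'$ lies over $\mathrm{id}_y$.

By the covering homotopy property, we can represent this isomorphism by a map $\delta:Q\to\mathcal E'(x,x')$ such that $p'\delta$ is exactly the composite $Q\xrightarrow{q}\mathbb 1\xrightarrow{\mathrm{id}_y}\mathcal P(y,y)$.

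*Step 2: a span from $x$ to $x'$.* Let $\mathcal X$ be the comma construction for $\mathcal E'\to\mathcal P$. The maps $h_x\to k_y\leftarrow h_{x'}$ are fibrations of presheaves on $\mathcal E'$. The pair $(\mathrm{id}_xq,\delta)$ defines a map from $Q\otimes h_x$ to their pullback. Factor it as a trivial cofibration followed by a fibration:
$$Q\otimes h_x\longrightarrow N\longrightarrow h_x\times_{k_y}h_{x'} .$$
The projections $N\to h_x$ and $N\to h_{x'}$ are fibrations. By Lemma 2.2 they are trivial fibrations.

Put $w_0=\iota(ue_0)$ and $w_1=(y,N)$. The projections give strict arrows $w_1\to\iota x$ and $w_1\to\iota x'$ in $\mathcal X$, both over $\mathrm{id}_y$. Let $t:w_1\to w_1'$ be either of them.

Restrict $\mathcal X$ to the objects $w_0,w_1,\iota x,\iota x'$. Their presheaves are cofibrant or representable. So by (1), each map $t_*:\mathcal X(w,w_1)\to\mathcal X(w,w_1')$ is a trivial fibration. By (Y), each map $t^*$ is a weak equivalence.

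*Step 3: moving the endpoint.* We use the familiar pullback comparison of endomorphism objects (compare [SS, Appendix A]). Put $w_0'=w_0$, $t_0=\mathrm{id}$ and $t_1=t$. Let $\mathcal Z\in\mathsf{Cat}_{\{0,1\}}$ be the category of commutative squares between $t_0$ and $t_1$:
$$\mathcal Z(i,j)=\mathcal X(w_i,w_j)\times_{\mathcal X(w_i,w_j')}\mathcal X(w_i',w_j').$$
One leg of this pullback is a trivial fibration and the other is a weak equivalence. So both projections
$$\mathcal X[w_0,w_1]\longleftarrow\mathcal Z\longrightarrow\mathcal X[w_0,w_1']$$
are weak equivalences. They lie over $\mathcal P[pe_0,y]$, because the $t_i$ lie over identities. They lie under $M\sqcup\eta$, because $\mathcal Z(0,0)=\mathcal X(w_0,w_0)$.

Use both choices of $t$, and recall that $\iota$ is fully faithful. In the category of factorizations of $M\sqcup\eta\to\mathcal P[pe_0,y]$, we obtain
$$\mathbb J\xrightarrow{c}\mathcal E'[ue_0,x]\ \simeq\ \mathcal X[w_0,w_1]\ \simeq\ \mathcal E'[ue_0,x']\xleftarrow{\ \sim\ }\mathcal E[e_0,e_1].$$
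Here $M\sqcup\eta\to\mathbb J$ is a cofibration and $\mathcal E[e_0,e_1]\to\mathcal P[pe_0,y]$ is a fibration. Principle (L) gives the required lift. ∎

## 5. Proof of Theorem 1

### 5.1. Necessity

Two-out-of-three holds in any model category, so only admissibility needs proof.

For $\Lambda\in\mathcal F$ fixing a profile $c$ in $\mathfrak C$, let $F_{c,\Lambda}:\mathcal V\to\mathsf{Op}^G_{\mathfrak C}$ be left adjoint to $O\mapsto O(c)^\Lambda$. It preserves small objects, since filtered colimits in the fiber are computed entrywise and fixed points of sets commute with sufficiently filtered colimits. By Kan's transfer theorem:

**(T)** $\mathcal F$ is admissible if, in every fiber, the relative cell complexes on the maps $F_{c,\Lambda}j$, for $j\in J$, are local weak equivalences.

These cell complexes have the LLP against all local fibrations. If the DK model structure exists, they are therefore trivial cofibrations in it, and (T) applies.

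### 5.2. Trivial cofibrations

From now on in this section, assume that $\mathcal F$ is admissible and that the DK-equivalences satisfy two-out-of-three. Let $\mathcal K$ be the class of isofibrations with locally fibrant target.

**Lemma 5.1.** *Every map $O\to P$ with $P$ locally fibrant factors as a trivial cofibration with the LLP against $\mathcal K$, followed by a map in $\mathcal K$.*

*Proof.* Take a local factorization $O\to O_1\to P$. Consider all triples $(H,e,\alpha)$, where $H\in\mathcal F_1$, $e\in\mathfrak C_{O_1}^H$, and $\alpha$ is an isomorphism of $\pi_0U_HP$ starting at the image of $e$. For each triple, Lemma 4.4 gives an elementary extension $\theta$. Attach all the maps $G/H\cdot\theta$ to $O_1$ at once, obtaining $O_2\to P$. Take a local factorization $O_2\to E\xrightarrow pP$.

By (F1) and Lemmas 4.3 and 4.5, $O\to E$ is a trivial cofibration with the LLP against $\mathcal K$.

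It remains to check that $p$ is an isofibration. Let $x\in\mathfrak C_E^H$, and let $\gamma:px\to y$ be an isomorphism in $\pi_0U_HP$. Since $O_1\to E$ is a DK-equivalence, there is an isomorphism $\beta:e\to x$ with $e\in\mathfrak C_{O_1}^H$. By construction, $\gamma\circ p\beta$ lifts to an isomorphism $\beta'$ starting at $e$. Then $\beta'\beta^{-1}$ lifts $\gamma$. ∎

Call a class $\Theta$ of elementary extensions *sufficient* if their domains are cofibrant monoids and every interval receives a map in $\mathsf{Cat}_{\{0,1\}}$ from the codomain of a member of $\Theta$. The next lemma follows [M, §4].

**Lemma 5.2.** *A sufficient class exists. If $\mathcal V$ is combinatorial, a sufficient set exists.*

*Let $\Theta$ be sufficient. Suppose $p:E\to P$ is a local fibration and a DK-equivalence, and has the RLP against $G/H\cdot\theta$ for all $H\in\mathcal F_1$ and $\theta\in\Theta$. Then $p$ is a surjective equivalence.*

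*Proof.* Given an interval $\mathcal I$, choose a cofibrant replacement of monoids $M\to\mathcal I(0,0)$. Factor $M\sqcup\eta\to\mathcal I$ as a cofibration into $\mathbb J$ followed by a trivial fibration. The resulting elementary extensions $M\to\mathbb J$ form a sufficient class.

Let $\mathcal V$ be combinatorial. It has an accessible fibrant replacement functor $R$ [D, Proposition 2.3]. For a cylinder $\mathrm{Cyl}\,Q$, we have
$$\pi_0X=\operatorname{coeq}\big(\mathcal V(\mathrm{Cyl}\,Q,RX)\rightrightarrows\mathcal V(Q,RX)\big).$$
Choose a regular cardinal $\lambda$ such that $\pi_0$ preserves $\lambda$-filtered colimits and $\mathsf{Cat}_{\{0,1\}}$ is locally $\lambda$-presentable. Write an interval as a $\lambda$-filtered colimit of $\lambda$-presentable objects. The isomorphism $0\cong1$ appears at some stage. So it suffices to apply the construction above to the $\lambda$-presentable intervals, which form a set up to isomorphism.

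For the last claim, note that $p$ is a local trivial fibration. Given $y\in\mathfrak C_P^H$, choose $e\in\mathfrak C_E^H$ with $pe\cong y$. Choose $M\to\mathbb J$ in $\Theta$ together with a map $\mathbb J\to(U_HP)[pe,y]$. Since $M$ is cofibrant, the map $M\to U_HP(pe,pe)$ lifts to $U_HE(e,e)$. A lift in the resulting square provides an $H$-fixed preimage of $y$. ∎

The next argument is due to Cisinski and Joyal; see [Sta, Lemma 1.1].

**Proposition 5.3.** *A cofibration is a DK-equivalence if and only if it has the LLP against $\mathcal K$. Hence trivial cofibrations are closed under pushouts, transfinite composites and retracts.*

*Proof.* Let $i:A\to B$ be a cofibration, and let $u:B\to B_f$ be as in (F2). By Lemma 5.1, factor $ui$ as $A\xrightarrow wE\xrightarrow pB_f$.

Suppose $i$ has the LLP against $\mathcal K$. Then there is $\ell:B\to E$ with $\ell i=w$ and $p\ell=u$. Both composites are DK-equivalences. For $\Lambda\in\mathcal F$ fixing $c$, apply two-out-of-six in $\mathcal V$ to
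$$A(c)^\Lambda\to B(ic)^\Lambda\to E(\ell ic)^\Lambda\to B_f(uic)^\Lambda .$$
This shows that $i$ is a local weak equivalence. Two-out-of-six for equivalences of categories shows that each $\pi_0U_Hi$ is an equivalence.

Conversely, suppose $i$ is a DK-equivalence. Then so is $p$, by two-out-of-three. By Lemmas 4.5 and 5.2, $p$ is a surjective equivalence. So $ui$ is a retract of $w$, and it has the LLP against $\mathcal K$. In any lifting problem for $i$ against a map in $\mathcal K$, the bottom map has locally fibrant target and therefore extends along $u$. Hence $i$ also has the LLP against $\mathcal K$. ∎

### 5.3. The model structure

Define the *fibrations* by the RLP against trivial cofibrations. They are local fibrations, since they lift against the trivial cofibrations of every fiber.

Surjective equivalences are fibrations and DK-equivalences. The converse follows from (F3), two-out-of-three and the retract argument. The category $\mathsf{Op}^G$ is complete and cocomplete. So the only model category axiom left is factorization into a trivial cofibration followed by a fibration.

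Maps in $\mathcal K$ are fibrations by Proposition 5.3. A fibration with locally fibrant target is a retract of a map in $\mathcal K$ by Lemma 5.1, so it is an isofibration. This proves (a).

**The combinatorial case.** The category of colored $\mathcal V$-operads is locally presentable [C2], and hence so is $\mathsf{Op}^G$.

For $\Lambda\in\mathcal F_n$, the $G$-set $G\times_\Lambda\{0,\dots,n\}$ carries a universal $\Lambda$-fixed profile $c$. Put $F_\Lambda=F_{c,\Lambda}$. A map $F_\Lambda X\to O$ in $\mathsf{Op}^G$ is a $\Lambda$-fixed profile $d$ of $O$ together with a map $X\to O(d)^\Lambda$. Choose a sufficient set $\Theta$, and put
$$I'=\{F_\Lambda i\}\cup\{\emptyset\to G/H\cdot\eta\},\qquad J'=\{F_\Lambda j\}\cup\{G/H\cdot\theta\},$$
where $i\in I$, $j\in J$, $\Lambda\in\mathcal F$, $H\in\mathcal F_1$ and $\theta\in\Theta$.

The $I'$-injective maps are the surjective equivalences. Relative $J'$-cell complexes are trivial cofibrations, by Lemma 4.3 and Proposition 5.3. A $J'$-injective DK-equivalence is a surjective equivalence, by Lemma 5.2.

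By the small object argument and the retract argument, every trivial cofibration is now a retract of a relative $J'$-cell complex. Hence the $J'$-injective maps are the fibrations. This gives the factorization and proves (c).

**The right proper case.** Given $O\to P$, factor $O\to P_f$ as $O\to E_1\to P_f$ by Lemma 5.1. Put $E=E_1\times_{P_f}P$. Then $E\to P$ is a fibration.

The map $E\to E_1$ is bijective on colors. It is a local weak equivalence, because $\mathcal V$ is right proper and fixed points preserve pullbacks. Therefore $O\to E$ is a DK-equivalence and $E\to P$ is an isofibration.

Applying (F3) to $O\to E$ gives the required factorization. Its second map is an isofibration, so by the retract argument every fibration is an isofibration.

Conversely, let $p:E\to P$ be an isofibration. Take a local factorization $E\to E_1\to P_f$. Its second map is in $\mathcal K$, so $E'=E_1\times_{P_f}P\to P$ is a fibration. As above, $E\to E'$ is a color-preserving local weak equivalence.

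Given a lifting problem for a trivial cofibration $i:A\to B$ against $p$, first find a lift $\ell:B\to E'$. The map $i_!A\to B$ is a cofibration in $\mathsf{Op}^G_{\mathfrak C_B}$, because trivial fibrations of that fiber are surjective equivalences. Apply (L) to
$$B\longrightarrow\ell^*E'\xleftarrow{\ \sim\ }\ell^*E,$$
under $i_!A$ and over $\ell^*p^*P$. This gives a lift to $E$. So $p$ is a fibration.

Finally, pull back a DK-equivalence $f:O\to P$ along an isofibration $p:E\to P$. The result is a local weak equivalence by right properness of $\mathcal V$. Given $x\in\mathfrak C_E^H$, choose an isomorphism $px\cong fa$ in $\pi_0U_HP$ and lift it to $x\cong x'$. Then $(a,x')$ is an $H$-fixed color of the pullback that maps to $x'$. This proves (b), and completes the proof of Theorem 1. ∎

Corollary 3 follows from Theorems 1 and 2, together with [BP0, Theorem I].

For Corollary 6, read §§2–5 with $G=1$ and with $\mathcal V$-categories in place of operads, so that only unary profiles occur. All the arguments are unchanged. Admissibility now means that the model structures on $\mathsf{Cat}_S$ exist, which follows from the monoid axiom (see [BM] and [M, §3]). Two-out-of-three is the norm-free case of Theorem 2.

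**Remark 5.4.** Under (i)–(vi) and (viii), the model structure is cofibrantly generated, so all of Theorem A holds without (vii). Indeed, under these hypotheses every interval in our sense receives a map from a Berger–Moerdijk interval [BP, §3.4], and hence from a member $\mathbb G$ of the generating set. The maps $\eta\to\mathbb G$ then form a sufficient set. The sets $I'$ and $J'$ have small domains, and the argument of the combinatorial case applies.

**Remark 5.5.** In the right proper case, the construction uses smallness only in Lemma 2.1. There, smallness relative to cell complexes on the maps $X\otimes i$, for $i\in I$, is enough. So the construction also applies to compactly generated spaces and, for categories, to the bases of [BM].

## 6. Proof of Theorem 4

We use the standard filtration of free extensions [EM, §12; WY, Proposition 4.3.17]:

> Let $\mathcal T$ be a colored symmetric operad and $A$ a $\mathcal T$-algebra in $\mathcal V$, with enveloping operad $\mathcal T_A$. Let $A\to A'$ be a pushout of the free map on $j:K\to L$, placed in a color $w$. For each color $d$, the map $A(d)\to A'(d)$ is a countable composite whose $m$-th step is a pushout of
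> $$\mathcal T_A(w,\dots,w;d)\otimes_{\Sigma_m}j^{\square m}.$$

The attaching maps are defined by substituting $K\to A(w)$ into inputs. So the filtration is compatible with postcomposition by unary operations of $\mathcal T$.

Fix $\mathfrak C$, a profile $c$, and $\Lambda\in\mathcal F$ fixing $c$. Consider triples consisting of $O\in\mathsf{Op}^G_{\mathfrak C}$, an object $Z\in\mathcal V$, and a map $Z\to O(c)^\Lambda$. These are the algebras over a set-valued colored operad $\mathcal T$. Its colors are the profiles, together with one further color $w$ for $Z$. It is generated by the compositions, the units, the actions of the groups $G\times\Sigma_n$, and a $\Lambda$-invariant unary operation $w\to c$.

The forgetful functor to $\mathsf{Op}^G_{\mathfrak C}$ has right adjoint $O\mapsto(O,O(c)^\Lambda,\mathrm{id})$, so it preserves pushouts. It sends the free map on $j$ in color $w$ to $F_{c,\Lambda}j$. The filtration therefore applies to every pushout $O\to O'$ of $F_{c,\Lambda}j$.

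Let $\Lambda'\in\mathcal F$ fix a profile $d$. It acts through unary operations of $\mathcal T$. So $O(d)\to O'(d)$ is a composite of pushouts in $\mathcal V^{\Lambda'}$ of the form appearing in (E). Transfinite composites in the fiber are computed entrywise, so the same holds for relative cell complexes. Now (E) and (T) prove the theorem. ∎

## 7. Proof of Theorem 5

All the categories in Theorem 5 are combinatorial, and in (a) the unit is cofibrant. By Theorems 1, 2 and 4, the positive statements follow once (E) is verified.

In these categories, fixed points of any group preserve pushouts along monomorphisms and transfinite composites of monomorphisms, because this is true for sets and pointed sets.

### 7.1. Condition (E) for presheaves

For a group $\Gamma$, let $\mathcal W_\Gamma$ be the class of monomorphisms $f$ of $\Gamma$-presheaves such that $f^S$ is a weak equivalence for all $S\le\Gamma$. It is closed under pushouts, transfinite composites and retracts. It contains the maps $\Gamma/S\times j$ for $j\in J$.

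These maps generate $\mathcal W_\Gamma$. To see this, factor $f\in\mathcal W_\Gamma$ as a relative cell complex on them, followed by a map $p$ for which every $p^S$ is a fibration. By two-out-of-three, every $p^S$ is a trivial fibration.

On an elegant Reedy category, every element of a presheaf is uniquely a degeneracy of a nondegenerate element [BR]. So the skeletal filtration builds $f$ from cells $\Gamma/S\times(\partial a\subset a)$, with $a$ representable. Hence $f$ lifts against $p$ and is a retract of the cell complex.

It follows that $(-)/\Sigma_m$ sends $\mathcal W_{\Lambda\times\Sigma_m}$ into $\mathcal W_\Lambda$, since it preserves colimits and sends generators to generators.

Let $j$ be any trivial cofibration, and let $S\le\Lambda\times\Sigma_m$ have $r\ge1$ orbits on $\{1,\dots,m\}$. Then
$$(X\times j^{\square m})^S\cong X^S\times j^{\square r},$$
which is a trivial cofibration. So $X\times_{\Sigma_m}j^{\square m}$ lies in $\mathcal W_\Lambda$. This proves (E).

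**Remark 7.1.** Applying the Kan case objectwise proves (E) for simplicial presheaves on any small category, with the injective model structure. So the DK model structure exists there for every family with enough units.

Hypothesis (v) can fail in this case. It requires $X\times X$ to be genuinely $\Sigma_2$-cofibrant for cofibrant $X$. For simplicial presheaves on the group $C_2$, all stabilizers in a genuinely $\Sigma_2$-cofibrant object are product subgroups of $C_2\times\Sigma_2$. But for $X=C_2$, the object $X\times X$ has a point with diagonal stabilizer.

### 7.2. Condition (E) for symmetric spectra

Write $\mathbb S$ for the sphere spectrum. In this subsection and in §7.4, $\otimes$ denotes the convolution product of symmetric sequences. The generating cofibrations are maps
$$\mathbb S\otimes\big((\Sigma_\ell/H)_+\wedge(\partial\Delta^r\subset\Delta^r)_+\big)$$
with the generator in a level $\ell\ge1$, and with $H$ trivial in the projective case [Sh].

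In each simplicial degree, a relative cell complex therefore has the form $K\to K\vee(\mathbb S\otimes W)$, where $W$ is a symmetric sequence of pointed sets that is trivial in level $0$.

For such a $W$ and any symmetric sequence $Y$, the value of $Y\otimes W^{\otimes m}$ on a finite set $T$ is
$$\bigvee_{\substack{T=T_0\sqcup\dots\sqcup T_m\\ T_1,\dots,T_m\neq\emptyset}}Y(T_0)\wedge W(T_1)\wedge\dots\wedge W(T_m).\tag{3}$$
The group $\Sigma_m$ permutes these summands freely. So, for any $\Sigma_m$-action on $Y$, the diagonal action on (3) is free away from the basepoint. The quotient is the wedge over a set of orbit representatives of the summands, naturally in $Y$.

Let $j:K\to L$ be a trivial cofibration. By a retract argument, we may assume that it is a relative $I$-cell complex. Put $Z=L/K$, a stably contractible cell spectrum.

By the degreewise splitting, $f=X\wedge_{\Sigma_m}j^{\square m}$ is a monomorphism with cofiber $X\wedge_{\Sigma_m}Z^{\wedge m}$. By (3), the monomorphism $f^\Lambda$ has cofiber
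$$(X\wedge_{\Sigma_m}Z^{\wedge m})^\Lambda=X^\Lambda\wedge_{\Sigma_m}Z^{\wedge m}.$$

The smash product of $Z$ with any spectrum is stably contractible [HSS, Theorem 5.3.7]. So $X^\Lambda\wedge Z^{\wedge m}$ is stably contractible. Its homotopy orbits are then stably contractible, by the skeletal filtration of $E\Sigma_m$. Since the action is free, the orbits are level equivalent to the homotopy orbits.

Thus $f^\Lambda$ is a monomorphism and a stable equivalence. Such maps are closed under pushouts and transfinite composites [HSS, §5.3]. This proves (E) for every $\Lambda$.

### 7.3. Enough units is necessary

Suppose that $\Lambda\in\mathcal F_n$ and $\pi\Lambda\notin\mathcal F_1$. Put $D=\coprod_{H\in\mathcal F_1}G/H$. Then $D^H\ne\emptyset$ if and only if $H\in\mathcal F_1$.

In case (a), let $\mathbb E$ be the right adjoint of the functor $X\mapsto\coprod_aX(a)$ from presheaves to sets. It commutes with fixed points, and $\mathbb E\emptyset=\emptyset$. For a nonempty set $S$, the map $\mathbb ES\to*$ is a trivial fibration. Let $X\to Y$ be the $G$-map $\mathbb ED\to*$.

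In case (b), take the simplicial set $\mathbb ED$ and let $X\to Y$ be $\Sigma^\infty(\mathbb ED)_+\to\mathbb S$.

In both cases, $X^H\to Y^H$ is a weak equivalence if and only if $H\in\mathcal F_1$.

Let $P_X$ be the operad with two $G$-fixed colors $b,d$ whose only operations besides the units are $P_X(b,\dots,b;d)=X$, in arity $n$, with trivial $\Sigma_n$-action. Define $P_Y$ in the same way. The map $g:P_X\to P_Y$ is not a local weak equivalence, as its $\Lambda$-fixed points show.

Let $\varphi:D\times\{b,d\}\to\{b,d\}$ be the projection. The map $f:\varphi^*P_X\to P_X$ is a surjective equivalence. If $\Lambda'$ fixes a profile of $\varphi^*P_X$, then $\pi\Lambda'$ fixes a point of $D$, so $\pi\Lambda'\in\mathcal F_1$. Hence $gf$ is also a DK-equivalence. So two-out-of-three fails.

### 7.4. For spectra, the family must be norm-free

Suppose that some $\Lambda\in\mathcal F_n$ has nontrivial image in $\Sigma_n$.

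By §7.2 and Theorem 4, the results of §2 apply. Let $\mathbb S\to R$ be a fibrant replacement of monoids. Factor the map of right $R$-modules $Q\wedge R\to R$ as a trivial cofibration into a module $N$, followed by a fibration. Let $\mathcal D$ be the full spectral category of $R$-modules on the two objects $b=R$ and $c=N$. By Lemma 2.2, $b\cong c$ in $\pi_0\mathcal D$.

For a pointed $\Sigma_n$-simplicial set $X$, define an operad $P_X$ with colors $b,c,d$ and trivial $G$-action. Its unary part is $\mathcal D\sqcup\eta$. Its only other nontrivial objects of operations are
$$P_X(x_1,\dots,x_n;d)=X\wedge\mathcal D(x_1,c)\wedge\dots\wedge\mathcal D(x_n,c),\qquad x_i\in\{b,c\}.$$
The group $\Sigma_n$ acts diagonally, and composition is precomposition in $\mathcal D$.

Let $g:P_{E\Sigma_{n+}}\to P_{S^0}$ be the evident map. Let $f$ be the inclusion of the full suboperad of $P_{E\Sigma_{n+}}$ on $\{b,d\}$. Since $b\cong c$, the map $f$ is a DK-equivalence.

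*The composite $gf$ is a DK-equivalence.* It is essentially surjective for the same reason as $f$. The only map of operations to check is
$$E\Sigma_{n+}\wedge N^{\wedge n}\to N^{\wedge n}.$$
The module $N$ is a retract of a cell module. A cell module is degreewise of the form $R\otimes W$, with $W$ trivial in level $0$. So by (3), $\Sigma_n$ acts freely on $N^{\wedge n}$ away from the basepoint.

For a subgroup of $G\times\Sigma_n$ with nontrivial image in $\Sigma_n$, both sides therefore have trivial fixed points. Every other subgroup acts trivially, and the map is a level equivalence.

*The map $g$ is not a DK-equivalence.* Put $R'=\mathcal D(c,c)$. On $\Lambda$-fixed points at the profile $(c,\dots,c;d)$, the map $g$ is $*\to(R'^{\wedge n})^\Lambda$. The unit of $R'$ factors as
$$\mathbb S\to(R'^{\wedge n})^\Lambda\to R'^{\wedge n}\to R',$$
where the last map is multiplication. This unit is nonzero, because $\pi_0R'\cong\pi_0R\cong\mathbb Z$. So $(R'^{\wedge n})^\Lambda$ is not stably contractible.

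Two-out-of-three fails again. This completes the proof of Theorem 5. ∎
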